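\documentclass[runningheads]{llncs}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\BCap}{\mathrm{BCap}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ssubset}{\subset\subset}

\begin{document}
\title{A macroscopic coupling of branching interlacements and tree-indexed random walks in tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A macroscopic coupling for tree-indexed random walks}
\institute{}
\maketitle

\begin{abstract}
We consider a random walk in a torus of side-length $N$ and dimension $d\geq5$, indexed by a critical Galton-Watson tree conditioned to have $n$ vertices. We show that, in a box containing all but a vanishing fraction of the torus, its range lies with high probability between the branching interlacements at levels $(1\pm\epsilon)n/N^d$. We require that the offspring distribution has finite variance and that $n/N^4\to\infty$, and we show that both conditions are optimal. This strengthens a theorem of Zhu, which treats a fixed finite set and assumes exponential moments and symmetric aperiodic jumps.

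As an application, we prove that the cover time of the torus by tree-indexed random walks has Gumbel fluctuations, as predicted by Schapira.
\end{abstract}

\section{Introduction}
This article compares the set visited by a tree-indexed random walk in a large discrete torus with the branching interlacements of Zhu \cite{Z18}. The two sets are known to look alike near a fixed point. We show that, after an arbitrarily small change of level, each can be made to contain the other on almost the whole torus.

Let us recall the corresponding results for simple random walk in $\T_N=(\Z/N\Z)^d$, $d\geq3$. Windisch \cite{W08} proved that the range at time $uN^d$ converges locally to the random interlacement of Sznitman \cite{S10} at level $u$. Teixeira and Windisch \cite{TW11} placed the range between two random interlacements of nearby levels in boxes of side $N^{1-\delta}$, and \v{C}ern\'y and Teixeira \cite{CT16} reached boxes of side $(1-\delta)N$. Such couplings give access to global questions, on which local convergence says nothing.

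We now describe the branching setting. Unless stated otherwise, we assume that $d\geq5$ and that
\begin{itemize}
\item $\mu$ is a probability measure on $\N$ with mean one and variance $\sigma^2\in(0,\infty)$;
\item $\theta$ is a probability measure on $\Z^d$ with mean zero, whose support is finite and generates $\Z^d$.
\end{itemize}
These are the assumptions under which branching interlacements are constructed in \cite{Z18}. The branching interlacement at level $u$ is the random set $\cI^u\subseteq\Z^d$ whose law is determined by
\begin{equation}\label{void}
P[\cI^u\cap K=\emptyset]=\exp(-u\BCap(K)),\qquad K\ssubset\Z^d.
\end{equation}
Here $\BCap$ is the branching capacity of \cite{Z16}, and $K\ssubset\Z^d$ means that $K$ is finite.

Let $h$ be the greatest common divisor of the support of $\mu$. Sizes $n$ of trees are always taken congruent to $1$ modulo $h$. Take a Galton-Watson tree (GW-tree) with offspring distribution $\mu$, conditioned to have $n$ vertices. Put its root at a uniform point of $\T_N$, and displace every other vertex from its parent by an independent jump of law $\theta$. We write $\cR^{n,N}$ for the set of visited sites, and identify $\T_N$ with $[0,N)^d\cap\Z^d$. The main theorem of \cite{Z18} states that if $\mu$ has finite exponential moments, $\theta$ is symmetric and aperiodic, and $n/N^d\to u\in(0,\infty)$, then
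\begin{equation}\label{local}
\lim_{N\to\infty}P[\cR^{n,N}\cap (K\bmod N)=\emptyset]=\exp(-u\BCap(K)),\qquad K\ssubset\Z^d.
\end{equation}
For geometric $\mu$ this is due to Angel, R\'ath and Zhu, see \cite{Z18}. Further results on $\Z^d$ concern the connectivity of $\cI^u$ \cite{PZ19,V26}, its vacant set and cover levels \cite{S25}, and branching capacity for stable offspring distributions \cite{A26}. For the torus we know of no improvement of \eqref{local}.

Our main result provides a coupling of the kind proposed in the introduction of \cite{Z18}.

\begin{theorem}\label{thm-main}
Let $n=n(N)\leq N^{d+1}$ satisfy $\omega=n/N^4\to\infty$. Set
$$
u=\frac n{N^d},\qquad \alpha=\frac1{2000d},\qquad L=\lceil N\omega^{-\alpha}\rceil,\qquad B=[3L,N-3L)^d\cap\Z^d.
$$
For every $\epsilon\in(0,1)$, there are couplings of $\cR^{n,N}$, $\cI^{u(1-\epsilon)}$ and $\cI^{u(1+\epsilon)}$ such that
$$
\lim_{N\to\infty}P\big[\cI^{u(1-\epsilon)}\cap B\subseteq\cR^{n,N}\cap B\subseteq\cI^{u(1+\epsilon)}\cap B\big]=1.
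$$
\end{theorem}

Note that $|B|\sim N^d$. The bound $N^{d+1}$ lies far beyond the size at which the torus is covered.

Let $\Pi(u)$ be the probability that $0$ lies in an infinite nearest-neighbour component of $\Z^d\setminus\cI^u$. Let $\Pi_N$ be the probability that $0$ lies in a component of $\T_N\setminus\cR^{n,N}$ which reaches distance $N/4$ from $0$.

\begin{corollary}\label{cor}
If $n/N^d\to u\in(0,\infty)$, then \eqref{local} holds, and
$$
\Pi(u+)\leq\liminf_{N\to\infty}\Pi_N\leq\limsup_{N\to\infty}\Pi_N\leq\Pi(u-).
$$
\end{corollary}

Thus the local limit needs neither exponential moments, nor symmetry, nor aperiodicity. Moreover, the vacant set in the torus has a phase transition at $u_*=\sup\{u:\Pi(u)>0\}$. Schapira \cite{S25} proved that $0<u_*<\infty$ for simple random walk jumps when $\mu$ has an exponential moment.

The condition $n/N^4\to\infty$ in Theorem~\ref{thm-main} is necessary. Indeed, $\BCap([0,N)^d)=O(N^{d-4})$ by \cite{Z16}. So if $n=O(N^4)$, then $\cI^{2u}$ misses $[0,N)^d$ with probability bounded away from zero. On the other hand, the root falls in any given set of $(1-o(1))N^d$ sites with probability tending to one. Finite variance, too, cannot be replaced by any weaker moment condition.

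\begin{theorem}\label{thm-sharp}
Let $f:\N\to[0,\infty)$ satisfy $f(k)=o(k^2)$. There is an offspring distribution $\mu$ with mean one and $\sum_kf(k)\mu(k)<\infty$ for which the conclusion of Theorem~\ref{thm-main} fails for some $n$ of order $N^d$. It fails for every family of random sets $(\cI^u)_{u>0}$ such that the union of independent copies of $\cI^u$ and $\cI^v$ has the law of $\cI^{u+v}$.
\end{theorem}

Let us explain the idea of the coupling. We mark a sparse random set of vertices and follow the subtree which they span. In the layer outside $B$, its long unbranched stretches regenerate with positive probability, in the sense that they end at a uniform point of a small cell. Cutting there splits an unconditioned tree-indexed random walk into independent pieces of finitely many types. The pieces which meet $B$ do not notice whether they live in $\T_N$ or in $\Z^d$. Conditioning on the size tilts the law of each piece by an explicit factor. We control this factor by stopping time arguments and local limit estimates, for which finite variance is enough.

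Several tools are borrowed. The colouring of a GW-tree by independent marks is classical, see e.g.\ \cite{DW07}. The regeneration is the splitting construction of Athreya and Ney \cite{AN78} and Nummelin \cite{N78}. The tilted pieces are read from a Poisson point process by the soft local times of Popov and Teixeira \cite{PT15}, on which \cite{CT16} is also based.

Finally, we turn to cover times. Write $b_0=\BCap(\{0\})\in(0,1]$. Under the assumptions for \eqref{local}, Zhu \cite{Z18} showed that the torus becomes covered at size $(1+o(1))N^d\log N^d/b_0$. For simple random walk the fluctuations are Gumbel, by a theorem of Belius \cite{B13}. Schapira \cite{S25} obtained Gumbel fluctuations for cover levels of branching interlacements, and stated the torus version as an expected but open result. We prove it.

\begin{theorem}\label{thm-cover}
If $b_0n/N^d-\log N^d\to z\in\mathbb R$, then $|\T_N\setminus\cR^{n,N}|$ converges in law to a Poisson variable with mean $e^{-z}$. In particular,
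$$
\lim_{N\to\infty}P[\cR^{n,N}=\T_N]=\exp(-e^{-z}).
$$
\end{theorem}

Some questions remain. We have not optimized $\alpha$, and we give no rate of convergence in Theorem~\ref{thm-main}. Also, Theorem~\ref{thm-sharp} concerns the macroscopic coupling only, and does not exclude that \eqref{local} holds with infinite variance.

Section 2 collects the facts on branching interlacements that we use. Section 3 introduces the pieces, and Section 4 constructs the coupling. Theorems~\ref{thm-cover} and~\ref{thm-sharp} are proved in Sections 5 and 6.

We close with our conventions. Positive constants $c,C$ depend only on $d,\mu,\theta$, and only those with a subscript keep their value. We write $f\preceq g$ or $g\succeq f$ for $f\leq Cg$, and $f\asymp g$ when $f\preceq g\preceq f$. Distances are in the supremum norm. We always take $N$ large, and ``with high probability'' means with probability tending to one as $N\to\infty$.

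\section{Branching interlacements}
Let $\theta_t$ be the $t$-th convolution power of $\theta$, and $G(x,y)=\sum_{t\geq0}\theta_t(y-x)$. Since $\theta$ is centered with finite support, the $\theta$-walk is irreducible. Let $p$ be its period, $x_0$ a point of the support, and $\Gamma$ the subgroup generated by differences of points of the support. Then $\Z^d/\Gamma$ is cyclic of order $p$ and is generated by $x_0$. By the local central limit theorem, for each $A>0$ and all large $t$,
\begin{equation}\label{llt}
\theta_t(x)\geq c(A)t^{-d/2},\qquad x\in tx_0+\Gamma,\ |x|\leq A\sqrt t.
\end{equation}
If $V$ is the covariance matrix of $\theta$, then (see \cite{U98})
\begin{equation}\label{green}
G(0,x)\sim c(d)(\det V)^{-1/2}(x\cdot V^{-1}x)^{1-d/2},\qquad x\to\infty.
\end{equation}
It follows that, for any function $b$ with $b(y)=O(|y|^{4-2d})$,
\begin{equation}\label{farsum}
\lim_{x\to\infty}\frac1{G(x,0)}\sum_yG(x,y)b(y)=\sum_yb(y).
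\end{equation}
Indeed, dominated convergence applies to the terms with $|y|\leq|x|/2$, and the others contribute $O(|x|^{4-d})$.

A branching random walk is a walk with jump distribution $\theta$ indexed by an unconditioned GW-tree. Theorem 1.1 in \cite{Z16} states that, for $K\ssubset\Z^d$,
\begin{equation}\label{hit}
\lim_{x\to\infty}\frac{P[\text{a branching random walk from $x$ visits }K]}{G(x,0)}=\BCap(K).
\end{equation}
Let $\mathcal L(y)$ be the number of its visits to $y$. Splitting pairs of vertices at their last common ancestor gives
\begin{equation}\label{two}
E[\mathcal L(y_1)\mathcal L(y_2)]\preceq\sum_yG(x,y)G(y,y_1)G(y,y_2).
\end{equation}

We say that a tree-indexed random walk has \emph{base} $x$ if its root is displaced from $x$ by a jump of law $\theta$. Let $\cF^u_x$ consist of a Poisson number, with mean $u/G(x,0)$, of independent branching random walks with base $x$.

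\begin{lemma}\label{lem-forest}
For $K\ssubset\Z^d$, the set of sites of $K$ visited by $\cF_x^u$ converges in law to $\cI^u\cap K$ as $x\to\infty$.
\end{lemma}
\begin{proof}
By \eqref{hit}, the probability that $\cF_x^u$ avoids $K'\subseteq K$ tends to $e^{-u\BCap(K')}$. These probabilities determine the law.\qed
\end{proof}

For simple random walk jumps, the next lemma is contained in \cite{S25}.

\begin{lemma}\label{lem-pair}
For all $y\neq0$,
$$
0\leq2b_0-\BCap(\{0,y\})\preceq|y|^{4-d},\qquad \BCap(\{0,y\})\geq(1+c)b_0.
$$
\end{lemma}
\begin{proof}
By \eqref{hit}, the difference is the limit of the probability of visiting both points, divided by $G(x,0)$. By \eqref{two} and \eqref{farsum}, it is at most $C\sum_{y'}G(y',0)G(y',y)\preceq|y|^{4-d}$.

For the second claim it now suffices to exclude $\BCap(\{0,y\})=b_0$. In that case \eqref{void} shows that the events $\{0\in\cI^1\}$ and $\{y\in\cI^1\}$ agree almost surely. By translation invariance they agree with $\{ky\in\cI^1\}$ for every $k$. Then $\BCap(\{0,ky\})=b_0$ for every $k$, which contradicts the first claim.\qed
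\end{proof}

\section{Decomposing tree-indexed random walks into independent pieces}
In this section and the next, $n,u,\omega,L,B$ are as in Theorem~\ref{thm-main}. Set
$$
r=p\lceil N\omega^{-2\alpha}\rceil,\qquad R=N/r,\qquad\lambda=r^{-4},\qquad M=\lambda n=\omega R^4.
$$
Then $r\to\infty$, $M\to\infty$, and
\begin{equation}\label{scales}
M^c\preceq R,\qquad R^d\leq M^{1/1000},\qquad L/r\asymp N/L\asymp\sqrt R.
\end{equation}
The \emph{mass} of a set of vertices is $\lambda$ times its cardinality, so that a tree of size $n$ has mass $M$. A quantity is \emph{negligible} if it is $O(M^{-k})$ for every $k$.

\subsection{Blue trees and blocks}
Mark each vertex of a GW-tree independently with probability $\lambda$. A vertex is \emph{blue} if it or one of its descendants is marked, and \emph{red} otherwise. A blue (red) tree is a marked GW-tree conditioned on its root being blue (red). Given the mark of the root and the colours of its children, the subtrees of the children are independent blue or red trees.

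Let $\phi$ be the generating function of $\mu$, and $q$ the probability that the root is blue. Then $1-q=(1-\lambda)\phi(1-q)$. Define $\kappa$ by $1-\kappa=(1-\lambda)\phi'(1-q)$. Taylor expansion at $1$ gives $q\sim\sqrt{2\lambda}/\sigma$ and $\kappa\sim\sigma^2q$, so that
$$
q\asymp\kappa\asymp r^{-2}.
$$
A red tree is a GW-tree with mean offspring $1-\kappa$. Call a blue vertex \emph{passing} if it is unmarked and has exactly one blue child. A blue vertex is passing with probability $1-\kappa$.

Starting from the root $v_1$ of a blue tree, let $v_{i+1}$ be the blue child of $v_i$ as long as $v_i$ is passing. Let $\ell$ be the first $i$ such that $v_i$ is not passing or $i=r^2$. The first \emph{block} consists of $v_1,\dots,v_\ell$ and the red subtrees attached to them. It is \emph{plain} if $v_\ell$ is passing. This forces $\ell=r^2$ and has probability $(1-\kappa)^{r^2}\asymp1$. Write $m$ for the mass of the block and $\xi$ for the number of blue children of $v_\ell$. Each of these children starts a new block. In this way a blue tree is a GW-tree of i.i.d.\ blocks, each of which carries at most one mark.

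Now add the jumps. The \emph{tip} of a block is the position of $v_\ell$. Its \emph{base} is the tip of its parent block, or the base of the tree in the case of the first block. Its \emph{radius} is the largest displacement, computed in $\Z^d$, from the base to one of its vertices.

\begin{lemma}\label{lem-block}
\begin{enumerate}
\item $E[\xi\,|\,\ell]=1$, $E\xi^2\preceq1$ and $E[\xi^2;\xi\geq3]\to0$.
\item $\bar m:=Em=\lambda E\ell/q\asymp1$, $Ee^{m/2-\xi}\preceq1$ and $Em^2\preceq1$. There is $c_2$ such that $l$ independent blocks have total mass less than $c_2l$ with probability at most $e^{-cl}$.
\item For $x\geq1$, a blue tree goes further than $xr$ from its base with probability $O(x^{-2})$, and a block has radius larger than $xr$ with probability $O(e^{-cx})$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $b$ be the number of blue children of a blue vertex. Before conditioning, each child is blue with probability $q$, and $b\geq1$ forces the parent to be blue. Hence $Eb=1$, $E[b(b-1)]=\sigma^2q$, and
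$$
E[b(b-1);b\geq3]=q\sum_{k\geq2}k(k-1)\mu(k)\big(1-(1-q)^{k-2}\big)=o(q).
$$
Since $b=1$ at passing vertices, $b$ also has mean one at non-passing vertices. This gives $E[\xi\,|\,\ell]=1$. The other claims follow from Wald's identity, because $E\ell\asymp r^2$ and $\xi(\xi-1)$ is the sum of $b(b-1)$ over $v_1,\dots,v_\ell$.

(2) Since $\mu$ has mean one, a blue vertex has on average $\kappa(1-q)/q$ red children. A red tree has mean size $1/\kappa$. So a blue vertex together with its red subtrees has mean size $1/q$, and Wald's identity gives $\bar m$.

A given block with $k$ vertices and $e\in\{0,1\}$ marks has probability $q^{\xi-1}\lambda^e(1-\lambda)^{k-e}\prod_v\mu(d_v)$, where $d_v$ is the number of children of $v$. Replace $\lambda$ by $\lambda/2$, keeping $r$. Then $q$ is replaced by $q'\sim q/\sqrt2$, and this probability is multiplied by at least $ce^{m/2-\xi}$. The new probabilities sum to one, so $Ee^{m/2-\xi}\preceq1$. Together with (1) this gives $Em^2\preceq1$. The last claim follows from $Ee^{-tm}\leq1-t\bar m+t^2Em^2$ with $t$ a small constant.

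(3) Let $a_t(y)$ be the probability that a branching random walk from $0$ has a vertex with first coordinate at least $y$ in its first $t$ generations. For $y>0$ we have $a_{t+1}(y)=f(Ea_t(y-X))$, where $X$ is the first coordinate of a jump and $f(s)=1-\phi(1-s)$. On $[0,1]$, $f$ is increasing and $f(s)\leq s-cs^2$. For a large constant $A$, the function $a(y)=(1+y/A)^{-2}$ satisfies
$$
a(y)\leq Ea(y-X)\leq a(y)+CA^{-2}a(y)^2,\qquad y>0.
$$
Hence $f(1\wedge Ea(y-X))\leq a(y)$, and by induction $a_t\leq a$ on $(-A,\infty)$. The same argument applies in every coordinate direction. So a branching random walk reaches distance $y$ with probability $O(y^{-2})$. Dividing by $q$ gives the claim on blue trees. Dividing by $1-q$ gives the bound $O(y^{-2})$ for red trees.

In a red tree, consider the vertices which are the first on their ancestral line to be at distance at least $xr/2$ from the root. Their expected number is $E(1-\kappa)^\tau$, where $\tau$ is the corresponding exit time of the $\theta$-walk. This is $O(e^{-cx})$, since $P[\tau\leq xr^2]\preceq e^{-cx}$ by Azuma's inequality. So a red tree reaches distance $xr$ with probability $O(r^{-2}e^{-cx})$. On average a block has $O(r^2)$ red subtrees attached to $v_1,\dots,v_\ell$, and this path is itself controlled by Azuma's inequality.\qed
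\end{proof}

\subsection{Some estimates on the mass of a forest}
Let $Y$ be the mass of a blue tree and $\Sigma_z$ the sum of $z$ independent copies of $Y$. For $z\in\N$ and $s\in\lambda\Z$, define
$$
H(z,s)=\lambda^{-1}P[\Sigma_z=s].
$$
Call $(z,s)$ \emph{admissible} if $s/\lambda\equiv z$ modulo $h$. Otherwise $H(z,s)=0$.

It is classical that a GW-tree has $k\equiv1\pmod h$ vertices with probability $\sim ck^{-3/2}$. Given this, it is blue with probability $1-(1-\lambda)^k$. Hence, for $s>0$,
\begin{equation}\label{H1}
H(1,s)\preceq s^{-1/2}\wedge s^{-3/2},\qquad H(1,s)\asymp s^{-3/2}\ \text{ if $s\geq1$ and $(1,s)$ is admissible}.
\end{equation}
In particular,
\begin{equation}\label{tail}
P[\Sigma_z\geq s]\leq zE[Y\wedge s]/s\preceq zs^{-1/2}.
\end{equation}

\begin{lemma}\label{lem-H}
\begin{enumerate}
\item $H(z,s)\preceq z^{-2}$ for $z\geq5$.
\item $H(z,s)\preceq s^{-1}\wedge zs^{-3/2}$ for $z\geq0$ and $s>0$.
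\item If $(z,s)$ and $(z',s')$ are admissible and $z'\geq z-1\geq5$, then
$$
|H(z',s')-H(z,s)|\preceq\frac1{z^2}\Big(\frac{|z'-z|}z+\frac{|s'-s|}{z^2}\Big).
$$
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\varphi(t)=Ee^{itY}$. By \eqref{H1}, $|1-\varphi(t)|\preceq|t|^{1/2}$. We claim that
\begin{equation}\label{char}
|\varphi(t)|\leq(1+c|t|^{1/2})^{-1},\qquad|t|\leq\pi/(h\lambda).
\end{equation}
Let $F$ be the generating function of the size of a GW-tree. Then $F(\zeta)=\zeta\phi(F(\zeta))$ and $F'=\phi(F)/(1-\zeta\phi'(F))$. Consider the sector $|\zeta|\leq1$, $|\arg\zeta|\leq\pi/h$. As $\zeta\to1$, the first equation gives $1-\zeta\sim\sigma^2(1-F)^2/2$, and hence $1-\zeta\phi'(F)\sim\sigma^2(1-F)$. At the other points of the sector $|F|<1$, so $|\phi'(F)|<1$. Therefore $|F'(\zeta)|\preceq|1-\zeta|^{-1/2}$ in the sector, and
$$
|\varphi(t)|=q^{-1}\big|F(e^{i\lambda t})-F((1-\lambda)e^{i\lambda t})\big|\preceq q^{-1}\lambda|\lambda t|^{-1/2}\preceq|t|^{-1/2}.
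$$
This proves \eqref{char} when $|t|$ exceeds a constant. For the remaining $t$, let $Y'$ be an independent copy of $Y$. By \eqref{H1},
$$
1-|\varphi(t)|^2=E[1-\cos t(Y-Y')]\geq P\big[Y'\in[1,2],\ |t|(Y-Y')\in[\tfrac\pi2,\pi]\big]\succeq|t|^{1/2},
$$
and \eqref{char} follows.

For admissible pairs, $H(z,s)=\frac h{2\pi}\int_{|t|\leq\pi/(h\lambda)}\varphi(t)^ze^{-ist}\,dt$. By \eqref{char}, the integral of $|t|^b|\varphi(t)|^z$ over this range is $O(z^{-2-2b})$ for $z\geq5$ and $b\in\{0,\frac12,1\}$. This gives (1). It also gives (3), because the two integrands differ by at most $|\varphi|^{z-1}(|z'-z||1-\varphi|+|s'-s||t|)$.

For (2), let $f(s)=sH(1,s)\preceq s^{-1/2}1_{s>0}$. By exchangeability,
$$
sH(z,s)=zE[f(s-\Sigma_{z-1})].
$$
For $z\geq6$, split the expectation according to whether $s-\Sigma_{z-1}\leq z^2$. By (1) it is $O(1/z)$, so $H(z,s)\preceq1/s$. For $1\leq z\leq5$ the same bound follows from \eqref{H1} and $H(z,s)\leq z\sup_{s'\geq s/z}H(1,s')$. Now split according to whether $s-\Sigma_{z-1}\leq s/2$, and use the bound just proved. The expectation is $O(s^{-1/2})$, so $H(z,s)\preceq zs^{-3/2}$.\qed
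\end{proof}

\subsection{Cuts and pieces}
Let $B_i=[iL,N-iL)^d\cap\Z^d$, so that $B=B_3$. Take the cubes $ry+[0,r)^d$, $y\in\Z^d$, which meet $B_1\setminus B_2$. Their intersections with the cosets of $\Gamma$ are called \emph{cells}. There are $O(R^d)$ cells, each with $r^d/p$ points. Their union $S$ lies in $[0,N)^d$, at distance at least $L-r$ from $B$. We write $U_a$ for the uniform law on the cell $a$.

The following construction applies both in $\Z^d$ and in $\T_N$. Consider a plain block with base $x$ in a cell $a$, and let $y\in\Z^d$ be the sum of the $r^2$ jumps from its base to its tip. Declare the block \emph{cut}, of \emph{type} $a$, with probability
$$
c_0\,U_a(x+y)/\theta_{r^2}(y),
$$
using independent randomness. By \eqref{llt}, we can choose $c_0$ so that $c_0U_a(x+y)\leq\theta_{r^2}(y)$ for all $y$. No other block is cut. Thus a block based in $S$ is cut with probability $c_1=c_0(1-\kappa)^{r^2}\asymp1$. Given its base, its tree structure and the fact that it is cut, its tip has law $U_a$.

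A cut block has exactly one child block. Removing the edges between cut blocks and their children splits the tree of blocks into \emph{pieces}. One of them is the \emph{root piece}. Every other piece inherits the type of the cut block preceding it. A piece $w$ records its base, the tree structure of all its blocks, which of them are cut, and the positions of the vertices of its uncut blocks. It does not record positions inside cut blocks. We write $|w|$ for its number of blocks, $k(w)$ for its number of cut blocks, $m(w)$ for its mass, and $\tr(w)$ for the set of sites of $B$ visited by its uncut blocks.

Let $P_x$ be the law of the root piece of a blue tree in $\T_N$ with base $x$, and let $P_a=\sum_xU_a(x)P_x$. By construction, the pieces form a multi-type GW-tree: given a piece, the pieces following its cut blocks are independent, and those of type $a$ have law $P_a$. The same holds in $\Z^d$, with laws denoted by $P'_a$.

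Let $\cW_a$ be the countable support of $P_a$. These sets are disjoint. Set
$$
\cW=\bigcup_a\cW_a,\qquad\nu=\sum_aP_a,\qquad\gamma=\frac{c_1r^d}{pN^d},\qquad\Lambda=\frac{\gamma M}{\bar m}.
$$
We shall see that about $\Lambda$ pieces of each type are used. Note that
\begin{equation}\label{Lambda}
\gamma\nu(\cW)\leq1,\qquad\Lambda\nu(\cW)\preceq M,\qquad\Lambda\asymp MR^{-d}\geq M^{0.999}.
\end{equation}

Let $g(x,y)$ be the probability that a block with base $x$ has tip $y$. Since $E[\xi\,|\,\ell]=1$, this is also the mean number of its child blocks with base $y$. If we count only children within the same piece, the mean is
$$
\hat g(x,y)=g(x,y)-c_1\sum_a1_a(x)U_a(y).
$$
For a block $e$ of $w$, let $w_e$ be the part of $w$ formed by $e$ and its descendants.

\begin{lemma}\label{lem-piece}
In $\T_N$ the following hold.
\begin{enumerate}
\item For each cell $a$ there is $\psi_a:\T_N\to\mathbb R$ with $\psi_a-g\psi_a=c_11_a-\gamma$ and $|\psi_a|\preceq R^2$.
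\item $E_x[(|w|+m(w))^2]\preceq R^9$ for every $x$.
\item For every function $f\geq0$ of a piece,
$$
\gamma\int\sum_{e\in w}f(w_e)\,\nu(dw)=N^{-d}\sum_xE_xf.
$$
In particular, $\gamma\int|w|\,d\nu=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $k_0=\lceil R^2\rceil$. We have $P[\ell=i]\succeq r^{-2}$ for $1\leq i\leq r^2$. So, with probability at least $c$, the sum of $k_0$ independent copies of $\ell$ lies in $[cN^2,2N^2]$ and has any prescribed residue modulo $p$. By \eqref{llt},
\begin{equation}\label{doeblin}
g^{k_0}(x,y)\succeq N^{-d},\qquad x,y\in\T_N.
\end{equation}
The uniform law $\pi$ is invariant for $g$, so $g^k(x,\cdot)$ is within $Ce^{-ck/R^2}$ of $\pi$ in total variation. Since $\gamma=c_1\pi(a)$, the function $\psi_a=\sum_{k\geq0}g^k(c_11_a-\gamma)$ satisfies (1).

By \eqref{doeblin}, $1-\hat g^{k_0+1}1\geq c_1g^{k_0}1_S\succeq R^{-1/2}$. Therefore $E_x|w|=\sum_k\hat g^k1(x)\preceq R^3$. Conditioning on the first block and using $E\xi^2\preceq1$ gives
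$$
E_x|w|^2\leq CR^6+\sum_y\hat g(x,y)E_y|w|^2.
$$
We iterate this for pieces truncated at a fixed generation, and then remove the truncation. This gives $E_x|w|^2\preceq R^9$. When the blocks of $w$ are revealed one at a time, their tree structures are i.i.d.\ and $|w|$ is a stopping time. Hence $E_x(m(w)-\bar m|w|)^2=\mathrm{Var}(m)E_x|w|$, and (2) follows.

Finally, $\pi=\pi g=\pi\hat g+\gamma\sum_aU_a$, so $\pi=\gamma\sum_aU_a\sum_k\hat g^k$. The value of $U_a\sum_k\hat g^k$ at $x$ is the mean number of blocks with base $x$ under $P_a$. This gives (3).\qed
\end{proof}

The effect of the conditioning on a piece will be measured by
$$
\chi(w)=1\wedge\Big(\frac{k(w)+1}{\sqrt M}+\frac{m(w)}M\Big).
$$

\begin{lemma}\label{lem-lind}
For every $\delta>0$, $\Lambda\nu(\chi>\delta)\to0$.
\end{lemma}
\begin{proof}
By \eqref{Lambda} and Lemma~\ref{lem-piece}(2), $\Lambda\nu(|w|+m(w)>M^{3/4})\preceq R^9M^{-1/2}\to0$. It remains to treat $k(w)$ when $|w|\leq M^{3/4}$. Write
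$$
k(w)-1=\sum_{e\in w}(\xi_e-1)=X'+X'',
$$
where $X'$ and $X''$ are the sums of the centered versions of $\xi_e1_{\xi_e\leq2}$ and $\xi_e1_{\xi_e\geq3}$. By Azuma's inequality, $P_a[|X'|>\delta\sqrt M/3,\ |w|\leq M^{3/4}]$ is negligible. By Wald's identity, Lemma~\ref{lem-piece}(3) and Lemma~\ref{lem-block}(1),
$$
\Lambda\int(X'')^2d\nu=\mathrm{Var}(\xi1_{\xi\geq3})\,\Lambda/\gamma=o(M).
$$
Chebyshev's inequality completes the proof.\qed
\end{proof}

We now compare the pieces in $\T_N$ and in $\Z^d$. Call a block \emph{wide} if its radius exceeds $\sqrt{Lr}$. Call a piece \emph{long} if one of its lines of descent contains more than $k_1=\lfloor\sqrt{L/r}/3\rfloor$ blocks based in $S$.

\begin{lemma}\label{lem-compare}
In either space, uniformly in the base, a piece is long or contains a wide block with negligible probability. Moreover, $P_a$ and $P'_a$ can be coupled so that the two sets $\tr(w)$ differ with negligible probability.
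\end{lemma}
\begin{proof}
Since $\hat g1=1-c_11_S$, the mean number of blocks of a piece which are the $(k_1+1)$-th on their line to be based in $S$ is at most $(1-c_1)^{k_1}$. This is negligible by \eqref{scales}. By \eqref{tail} and Lemma~\ref{lem-block}(2), a blue tree has more than $l$ blocks with probability $O(l^{-1/2})$. So it contains a wide block with probability $O(l^{-1/2}+le^{-c\sqrt{L/r}})$. This is negligible for $l=\lceil\exp((L/r)^{1/4})\rceil$.

Suppose that a piece without wide blocks has a block based outside $B_1$ and a block based in $B_2$. The path joining them contains at least $\sqrt{L/r}-1$ blocks based in $B_1\setminus B_2$. This path is a union of two lines of descent, so the piece is long.

Build the two pieces from the same base, blocks, jumps and cutting variables, and assume that neither is long or has a wide block. If the piece in $\Z^d$ stays in $[0,N)^d$, they coincide. Otherwise, a first block leaving $[0,N)^d$ belongs to both pieces and is based outside $B_1$. Then neither piece has a block based in $B_2$, so neither visits $B$.\qed
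\end{proof}

\section{The coupling of tree-indexed random walks in tori with branching interlacements}
Let $\eta$ be a Poisson point process on $\cW\times(0,\infty)$ with intensity $\nu(dw)\,dv$. We call $v$ the \emph{label} of the point $(w,v)$. For a real function $f$ on $\cW$, possibly constant, let
$$
\cJ(f)=\bigcup_{(w,v)\in\eta:\ v\leq f(w)}\tr(w).
$$
Theorem~\ref{thm-main} will follow from two propositions.

\begin{proposition}\label{prop-lattice}
For any $\beta=\beta(N)\in[1/2,2]$, one can couple $\cI^{\beta u}$ and $\eta$ so that, with high probability,
$$
\cJ\big(\beta\Lambda(1-M^{-1/4})\big)\subseteq\cI^{\beta u}\cap B\subseteq\cJ\big(\beta\Lambda(1+M^{-1/4})\big).
$$
\end{proposition}

\begin{proposition}\label{prop-torus}
For every $\delta>0$ there is $C_*=C_*(\delta)$ such that, for large $N$, one can couple $\cR^{n,N}$ and $\eta$ so that, with probability at least $1-\delta$,
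$$
\cJ\big(\Lambda(1-C_*\chi^{1/36})\big)\subseteq\cR^{n,N}\cap B\subseteq\cJ\big(\Lambda(1+C_*\chi^{1/36})\big).
$$
\end{proposition}

\subsection{Proof of Proposition~\ref{prop-lattice}}
By Lemma~\ref{lem-forest}, we may replace $\cI^{\beta u}$ by the range of $\cF^{\beta u}_x$, where $x\to\infty$ for each fixed $N$. Mark and cut this forest. A red tree survives $t$ generations with probability at most $(1-\kappa)^t$. So the mean number of trees with a red root which reach $B$ tends to zero as $x\to\infty$, and we discard these trees.

In $\Z^d$, $g$ is the kernel of an irreducible centered walk with finite range and covariance matrix $(E\ell)V$. By \eqref{green}, its Green function satisfies $G_g(0,y)\sim G(0,y)/E\ell$. Recall that $q/E\ell=\lambda/\bar m$. As in \eqref{farsum}, if $b(y)=O(|y|^{4-2d})$, then
\begin{equation}\label{mean}
E\sum_{\text{blocks}}b(\text{base})=\frac{\beta uq}{G(x,0)}\sum_yG_g(x,y)b(y)\ \underset{x\to\infty}{\longrightarrow}\ \frac{\beta M}{\bar mN^d}\sum_yb(y).
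\end{equation}

A block with base $y$ is wide and visits $B_1$ with probability at most
$$
C\exp\big(-c\max\{\sqrt{Lr},\mathrm{dist}(y,B_1)\}/r\big).
$$
By \eqref{mean}, the mean number of such blocks is negligible. By Lemma~\ref{lem-compare}, so is the mean number of blocks $e$ based in $S$ for which $w_e$ is long. If there are no blocks of either kind, then no cut block visits $B$. No root piece visits $B$ either, since one of its lines would have to cross $B_1\setminus B_2$.

Let $n_a$ be the number of cut blocks of type $a$ in the forest. By \eqref{mean} with $b=c_11_a$, we have $En_a\to\beta\Lambda$. We now bound the variance. Let $X$ be the number of such blocks in one blue tree with base $y$, and $f(y)=E_yX=c_1G_g(y,a)$. Conditioning on the first block and iterating gives $E_xX^2\leq\sum_yG_g(x,y)b(y)$, where
$$
b(y)=c_11_a(y)(1+2\|f\|_\infty)+E_y[\xi(\xi-1)f(\text{tip})^2].
$$
To estimate $f$, realize the renewal process with step $\ell$ on a sequence of vertices which are independently passing with probability $1-\kappa$. A renewal occurs only $ir^2$ steps after the start or after a non-passing vertex, for some $i\geq0$, with all these $ir^2$ vertices passing. So a renewal occurs at time $t$ with probability at most $C\kappa+(1-\kappa)^t1_{r^2|t}$. Hence
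$$
f(y)\preceq\kappa G(y,a)+\sum_{i\geq0}e^{-ci}\theta_{ir^2}(a-y).
$$
Since $G(y,a)\preceq r^2(1+\mathrm{dist}(y,a)/r)^{2-d}$ and $d\geq5$, we get $\|f\|_\infty\preceq1$ and $\sum_yf(y)^2\preceq r^d$. Therefore $\sum_yb(y)\preceq r^d$. The variable $n_a$ is compound Poisson, with variance $\beta uqE_xX^2/G(x,0)$. By \eqref{mean}, $\mathrm{Var}(n_a)\preceq\Lambda$ for $x$ large.

By Chebyshev's inequality, $|n_a-\beta\Lambda|\leq\beta\Lambda M^{-1/4}/2$ for all $a$, except with probability $O(R^dM^{1/2}/\Lambda)=o(1)$. The same deviation bound holds for the numbers of points of $\eta$ in $\cW_a$ with labels below $\beta\Lambda(1\pm M^{-1/4})$.

Now generate the forest by reading the pieces of type $a$ successively from an i.i.d.\ sequence of law $P'_a$. Couple this sequence term by term, as in Lemma~\ref{lem-compare}, with the points of $\eta$ in $\cW_a$ listed by increasing label. With high probability, the first $3\Lambda$ pairs have equal traces for every $a$. The forest uses exactly the first $n_a$ terms, and the proposition follows.\qed

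\subsection{Counting the pieces of a conditioned tree}
For the rest of this section, $P$ is the law of a blue tree in $\T_N$ with a uniform base, together with its cuts, and $Q$ is $P$ conditioned on the mass being $M$. Given the size of a GW-tree, the colour of its root is independent of its shape. So the range under $Q$ has the law of $\cR^{n,N}$.

We explore the tree piece by piece. Step $0$ reveals the root piece $w_0$. Before step $j\geq1$, let $t_j$ be the mass revealed, $s_j=M-t_j$, and $Z_j$ the number of \emph{pending} subtrees, i.e.\ of revealed cut blocks whose child is not revealed. Step $j$ selects a pending subtree and reveals its first piece $w_j$, whose type we denote by $a_j$. The selection follows a fixed rule depending only on $w_0,\dots,w_{j-1}$, with one constraint. At the first step $j_*$ with $s_{j_*}\leq M/2$, five pending subtrees (all of them, if there are fewer) are \emph{frozen}. They are left untouched until the first step $J\geq j_*$ at which nothing else is pending. The frozen subtrees will not visit $B$, and they absorb the constraint that the mass is exactly $M$.

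We also use a finer exploration, which reveals each piece block by block, including the positions inside cut blocks. After $i$ blocks, let $t(i)$ be the mass revealed, $s(i)=M-t(i)$, and $Z(i)=1+\sum_{i'\leq i}(\xi_{i'}-1)$. Under $P$, the unrevealed part consists of $Z(i)$ independent blue trees. So, for a stopping time $\tau$ and an event $\mathcal E\subseteq\{\tau<\infty\}$ determined at time $\tau$,
\begin{equation}\label{change}
Q[\mathcal E]=\frac{E[H(Z(\tau),s(\tau));\mathcal E]}{H(1,M)}\preceq M^{3/2}E[H(Z(\tau),s(\tau));\mathcal E].
\end{equation}
Let $I+1$ be the first $i$ with $Z(i)\leq4$ and $s(i)<1$. It is finite under $Q$.

\begin{lemma}\label{lem-count}
With high probability under $Q$, the following hold.
\begin{enumerate}
\item The first $I$ blocks have radius at most $L/2$. Any $l\geq\log^2M$ consecutive ones among them have total mass at least $c_2l$.
\item For all $i\leq I$ and all cells $a$, the number of pieces of type $a$ begun by time $i$ differs from $\Lambda t(i)/M$ by at most $M^{4/5}$.
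\item Every piece has mass at most $M/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x_i,x_i',m_i$ be the base, tip and mass of block $i$, and set
$$
\Delta^a_i=\xi_i\psi_a(x_i')-\psi_a(x_i)+1\{\text{block $i$ is cut, of type }a\}-\gamma m_i/\bar m.
$$
By Lemma~\ref{lem-piece}(1), these are martingale differences under $P$, and $|\Delta_i^a|\preceq R^2(1+\xi_i+m_i)$. Call block $i$ \emph{heavy} if $\xi_i+m_i>M^{1/4}$, and \emph{light} otherwise. By Lemma~\ref{lem-block}, $E[1+\xi+m;\text{heavy}]\preceq M^{-1/4}$.

Outside an event of negligible $P$-probability, the first $2M/c_2$ blocks (or all blocks, if there are fewer) have the properties in (1), satisfy $m_i\leq2\xi_i+\log^2M$, and satisfy, for all $a$,
\begin{equation}\label{azuma}
\Big|\sum_{i'\leq i,\ \mathrm{light}}(\xi_{i'}-1)\Big|\leq M^{3/4}\log M,\qquad\Big|\sum_{i'\leq i,\ \mathrm{light}}\Delta^a_{i'}\Big|\leq R^2M^{3/4}\log M.
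\end{equation}
The first properties follow from Lemma~\ref{lem-block}. For \eqref{azuma} we use Azuma's inequality, noting that the drifts of the two sums are $O(M^{3/4})$ and $O(R^2M^{3/4})$.

Let $\tau$ be the first $i\leq 2M/c_2$ at which one of these properties fails. By Lemma~\ref{lem-H}, $H(Z(i),s(i))\preceq1$ for $i\leq I$. So $Q[\tau\leq I]$ is negligible by \eqref{change}. We work under $Q$ on the event $\tau>I$. Since the total mass is $M$, this forces $I<2M/c_2$, and (1) holds.

A heavy block among the first $I$ has $1+\xi_i+m_i\preceq\xi_i-1$. Since $Z(I)\leq5$, the first bound in \eqref{azuma} gives
$$
\sum_{i\leq I,\ \mathrm{heavy}}(1+\xi_i+m_i)\preceq M^{3/4}\log M.
$$
Consequently, for all $i\leq I$,
$$
Z(i)\preceq M^{3/4}\log M,\qquad\Big|\sum_{i'\leq i}\Delta_{i'}^a\Big|\preceq R^2M^{3/4}\log M.
$$
In the last sum, the terms involving $\psi_a$ telescope to the sum of $\psi_a$ over the bases of the $Z(i)$ unrevealed subtrees, minus $\psi_a(x_1)$. Also $\gamma/\bar m=\Lambda/M$. So the number of cut blocks of type $a$ revealed by time $i$ is $\Lambda t(i)/M+O(R^2M^{3/4}\log M)$. The number of pieces of type $a$ begun differs from this by at most $Z(i)$, which proves (2).

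While one piece is revealed, the counts in (2) change by at most one. So the part of any piece revealed by time $I$ has mass at most $3M^{9/5}/\Lambda=o(M)$. For (3), it remains to show that $s(I)=o(M)$.

Block $I+1$ has $\xi\leq4$. It therefore consists of at most five runs of consecutive vertices in the depth-first order of the tree, and it carries at most one mark. Under $Q$, given the tree, the marks are independent up to conditioning on an event of probability at least $1/2$. Hence, with high probability, every run of mass at least $\sqrt M$ carries two marks. Then $s(I)\leq1+5\sqrt M$.\qed
\end{proof}

\subsection{The effect of the conditioning on one piece}
Write $H_j=H(Z_j,s_j)$. Under $Q$, given $w_0,\dots,w_{j-1}$, the piece $w_j$ has density
\begin{equation}\label{rho}
\rho_j(w)=1\{w\in\cW_{a_j}\}\frac{H(Z_j-1+k(w),\,s_j-m(w))}{H_j}
\end{equation}
with respect to $\nu$. Both pairs in this ratio are admissible, since all offspring numbers are multiples of $h$. We measure the distance from the two ends of the exploration by
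$$
y_j=\max\{1,\,t_j\wedge s_j\}/M.
$$

\begin{lemma}\label{lem-lower}
Let $A\geq1$. With $Q$-probability at least $1-C/A$, every $j\geq1$ with $Z_j\geq1$ satisfies
\begin{align}
&H_j\succeq A^{-1}M^{-1}y_j^{3/5}, &&Z_j\succeq A^{-1}y_j^{3/5}\sqrt M, &&\text{if }s_j>M/2;\label{early}\\
&Z_j^2H_j\succeq A^{-3}y_j^{3/5}, &&Z_j\succeq A^{-1}y_j^{7/10}\sqrt M, &&\text{if }s_j\leq M/2.\label{late}
\end{align}
\end{lemma}
\begin{proof}
Let $D$ run over the numbers $2^{-i}M\geq1$, $i\in\N$. Stop at the first $j$ with
$$
\max\{t_j,1\}>D/2,\qquad H_j\leq A^{-1}M^{-1}(D/M)^{3/5}.
$$
By \eqref{tail}, this happens with $P$-probability $O(D^{-1/2})$. By \eqref{change}, it happens with $Q$-probability $O(A^{-1}(D/M)^{1/10})$. Summing over $D$, we see that outside an event of $Q$-probability $C/A$,
\begin{equation}\label{Hlow}
H_j\geq A^{-1}M^{-1}(\max\{t_j,1\}/M)^{3/5}\quad\text{for all }j.
\end{equation}
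When $s_j>M/2$ we have $H_j\preceq Z_jM^{-3/2}$ by Lemma~\ref{lem-H}(2), and \eqref{early} follows.

Next, write $D_j=s_j+Z_j^2$, and stop at the first $j$ with
$$
0\leq s_j\leq M/2,\qquad D_j\leq D,\qquad H_j\leq A^{-1}D^{-1}(D/M)^{1/5}.
$$
Given this, the pending subtrees have mass at most $CD$ with $P$-probability at least $1/2$, by \eqref{tail}. The total mass then lies in $[\max\{M/2,M-D\},M+CD]$. So, by \eqref{H1}, we stop with $P$-probability $O(DM^{-3/2})$, and by \eqref{change} with $Q$-probability $O(A^{-1}(D/M)^{1/5})$. Sum over $D$, and use \eqref{Hlow} in the case $D_j>M$. Outside an event of $Q$-probability $C/A$, we get
$$
D_jH_j\succeq b:=A^{-1}y_j^{1/5}\quad\text{whenever }s_j\leq M/2\text{ and }Z_j\geq1.
$$
If $Z_j^2\geq s_j$, then $Z_j^2H_j\succeq b$ and $Z_j^2\geq My_j$. Otherwise $s_j=My_j$, and Lemma~\ref{lem-H}(2) gives $b\preceq s_jH_j\preceq Z_j/\sqrt{s_j}$. In both cases $Z_j\succeq b\sqrt{My_j}$ and $Z_j^2H_j\succeq b^3$, which is \eqref{late}.\qed
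\end{proof}

\begin{lemma}\label{lem-rho}
On the event of Lemma~\ref{lem-lower}, let $j\geq1$ satisfy $s_j>M/2$ or $Z_j\geq6$. Then, for all $w\in\cW_{a_j}$ with $m(w)\leq M/4$,
$$
|\rho_j(w)-1|\preceq A^5y_j^{-2/3}\chi(w)^{1/36}.
$$
\end{lemma}
\begin{proof}
By Lemma~\ref{lem-H}, the numerator in \eqref{rho} is $O(1/M)$ if $s_j>M/2$, and $O(Z_j^{-2})$ if $Z_j\geq6$. Hence \eqref{early} and \eqref{late} give
\begin{equation}\label{crude}
|\rho_j(w)-1|\preceq A^3y_j^{-3/5}.
\end{equation}
We claim that also
\begin{equation}\label{fine}
|\rho_j(w)-1|\preceq A^5y_j^{-3}\chi(w).
\end{equation}
By \eqref{crude} we may assume that $\chi(w)<1$. If $Z_j\geq6$, then Lemma~\ref{lem-H}(3) gives
$$
|\rho_j(w)-1|\preceq\frac1{Z_j^2H_j}\Big(\frac{k(w)+1}{Z_j}+\frac{m(w)}{Z_j^2}\Big).
$$
This is $O(A^5y_j^{-3}\chi)$ under \eqref{early}, and $O(A^5y_j^{-2}\chi)$ under \eqref{late}. If $Z_j\leq5$, then \eqref{early} and $\chi\geq M^{-1/2}$ give $Ay_j^{-3/5}\chi\succeq1$, and \eqref{fine} follows from \eqref{crude}. Finally, take the geometric mean of \eqref{crude} and \eqref{fine} with weights $35/36$ and $1/36$.\qed
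\end{proof}

\subsection{Proof of Proposition~\ref{prop-torus}}
We use soft local times in the following form, obtained by iterating Proposition 4.1 in \cite{PT15}.

\begin{lemma}\label{lem-slt}
Let $w_0,w_1,\dots,w_{J-1}$ be a finite random sequence such that the event $\{j<J\}$ is determined by $w_0,\dots,w_{j-1}$. Suppose that on this event, for $j\geq1$, the conditional law of $w_j$ has density $\rho_j$ with respect to $\nu$. Then the sequence can be constructed together with $\eta$ and i.i.d.\ exponential variables $e_j$ of mean one so that
\begin{itemize}
\item $\eta$ is independent of $w_0$, and $(e_j)$ is independent of the whole sequence;
\item $w_1,\dots,w_{J-1}$ are exactly the first coordinates of the points $(w,v)\in\eta$ with $v\leq\Phi(w):=\sum_{1\leq j<J}e_j\rho_j(w)$.
\end{itemize}
\end{lemma}

Apply this to the exploration under $Q$. The frozen subtrees and the positions inside cut blocks are sampled afterwards from their conditional law. Fix $A$ such that the event of Lemma~\ref{lem-lower} has probability at least $1-\delta/2$. We work on this event and on that of Lemma~\ref{lem-count}, and discard further events of probability $o(1)$.

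\paragraph{The frozen subtrees.}
By Lemma~\ref{lem-count}(3), $s_{j_*}\geq M/4$. So \eqref{late} gives $Z_{j_*}\geq10$ and $Z_{j_*}^2H_{j_*}\succeq A^{-3}$. Condition on any $w_0,\dots,w_{j_*-1}$ with these two properties. The law of the five frozen subtrees under $Q$ has density
$$
H(Z_{j_*}-5,\,s_{j_*}-\text{their mass})/H_{j_*}\preceq A^3
$$
with respect to their law under $P$. By \eqref{tail} and Lemma~\ref{lem-block}(3), with high probability their total mass $s_J$ is at most $\sqrt M$, and they stay within distance $L/2$ of their bases. In particular they avoid $B$.

Before step $j_*$ we have $s(i)\geq M/4$, and from then until the end of step $J-1$ we have $Z(i)\geq5$. So all blocks of $w_0,\dots,w_{J-1}$ are among the first $I$. By Lemma~\ref{lem-count}(1), $J\preceq M$ and the cut blocks of these pieces avoid $B$. Hence
\begin{equation}\label{union}
\cR^{n,N}\cap B=\tr(w_0)\cup\tr(w_1)\cup\dots\cup\tr(w_{J-1}).
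\end{equation}

\paragraph{The function $\Phi$.}
For a cell $a$ and $y\in[1/M,1]$, let $W_a(y)$ be the sum of the $e_j$ over $1\leq j<J$ with $a_j=a$ and $y_j\leq y$. Since $(e_j)$ is independent of the exploration, with high probability all these $e_j$ are at most $\log^2M$, and each $W_a(y)$ differs from its number of terms by at most $M^{4/5}$. By Lemma~\ref{lem-count}(2) and $s_J\leq\sqrt M$,
$$
W_a(1)=\Lambda+O(M^{4/5}),\qquad W_a(y)\leq2\Lambda y+CM^{4/5}.
$$
By Lemma~\ref{lem-count}(1), at most $CMy\log^2M$ steps have $y_j\leq y$. So we also have $W_a(y)\preceq My\log^4M$. Summing over $y=2^{-i}\in[1/M,1]$ and using \eqref{Lambda},
\begin{align*}
\sum_{1\leq j<J:\,a_j=a}e_jy_j^{-2/3}&\preceq\sum_yy^{-2/3}\big(\Lambda y+(M^{4/5}\wedge My)\log^4M\big)\\
&\preceq\Lambda+M^{14/15}\log^4M\preceq\Lambda.
\end{align*}
Note that $\Lambda\chi^{1/36}\geq M^{0.98}$. So Lemma~\ref{lem-rho} gives a constant $C'=C'(A)\geq2$ such that
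$$
f_-(w)\leq\Phi(w)\leq f_+(w)\quad\text{if }m(w)\leq M/4,\qquad\text{where }f_\pm=\Lambda(1\pm C'\chi^{1/36}).
$$
If $m(w)>M/4$, then $f_-(w)<0$ and $w$ is not one of the $w_j$. Therefore
\begin{equation}\label{sandwich}
\cJ(f_-)\subseteq\tr(w_1)\cup\dots\cup\tr(w_{J-1})\subseteq\cJ(f_+).
\end{equation}

\paragraph{The root piece.}
Choose $\hat w$ with law $\gamma|w|\nu(dw)$, and then a uniform block $e$ of $\hat w$. By Lemma~\ref{lem-piece}(3), $\hat w_e$ has the law of $w_0$ under $P$. Under both $P$ and $Q$, we attach to $w_0$ a piece $\hat w\in\cW$ drawn from the conditional law given $\hat w_e=w_0$. Then $\tr(w_0)\subseteq\tr(\hat w)$.

On $\{m(w_0)\leq M/4\}$, the density of $w_0$ under $Q$ with respect to $P$ is $O(k(w_0))$, by \eqref{change} and Lemma~\ref{lem-H}(2). For $\mathcal E\subseteq\cW$, two applications of the Cauchy-Schwarz inequality and Lemma~\ref{lem-piece}(2) give
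$$
Q[\hat w\in\mathcal E,\ m(w_0)\leq M/4]\preceq R^{9/2}\Big(\gamma\int_{\mathcal E}|w|\,d\nu\Big)^{1/2}\preceq R^7\nu(\mathcal E)^{1/4}.
$$
Let $\rho_0$ be the density of $\hat w$ under $Q$ with respect to $\nu$. The set $\mathcal E=\{\rho_0>\sqrt M\}$ has $\nu(\mathcal E)\leq M^{-1/2}$. Hence $\rho_0(\hat w)\leq\sqrt M$ with high probability.

At the start of the construction, generate $\hat w$ by one step of Lemma~\ref{lem-slt} from an independent copy $\eta'$ of $\eta$, and then sample $w_0$ given $\hat w$. With high probability, the label of $\hat w$ in $\eta'$ is at most $M^{3/4}$. Finally, replace the part of $\eta$ above the graph of $f_+$ by the points $(w,v+f_+(w))$, $(w,v)\in\eta'$. Since $f_+$ is deterministic, the new process has the law of $\eta$. It still satisfies \eqref{sandwich}, and $\tr(w_0)\subseteq\cJ(f_++M^{3/4})$. By \eqref{union}, the proposition holds with $C_*=C'+1$.\qed

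\subsection{Proofs of Theorem~\ref{thm-main} and Corollary~\ref{cor}}
We may assume that $\epsilon\leq1/2$. Fix $\delta>0$. Given $\eta$, sample $\cR^{n,N}$ and $\cI^{u(1\pm\epsilon)}$ according to the couplings of Propositions~\ref{prop-torus} and~\ref{prop-lattice}. By Lemma~\ref{lem-lind}, with high probability no point $(w,v)\in\eta$ has both $v\leq(1+C_*)\Lambda$ and $C_*\chi(w)^{1/36}>\epsilon/2$. So, with probability at least $1-\delta-o(1)$,
$$
\cI^{u(1-\epsilon)}\cap B\subseteq\cJ(\Lambda(1-\epsilon/2))\subseteq\cR^{n,N}\cap B\subseteq\cJ(\Lambda(1+\epsilon/2))\subseteq\cI^{u(1+\epsilon)}\cap B.
$$
Letting $\delta\to0$ slowly with $N$ proves Theorem~\ref{thm-main}.

For Corollary~\ref{cor}, translation invariance allows us to move the origin to the centre of $B$. The events in question then depend only on the sites of $B$, and they are decreasing in the visited set. For $u_1<u<u_2$, their probabilities therefore lie, up to $o(1)$, between those for $\cI^{u_2}$ and $\cI^{u_1}$. For the connection event, the latter converge to $\Pi(u_2)$ and $\Pi(u_1)$. Let $u_1,u_2\to u$.\qed

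\section{Cover times of tori by tree-indexed random walks}
In this section $n$ is as in Theorem~\ref{thm-cover}, so that $u\asymp\log N$ and $M\geq N$. We need two lemmas. The first is a version of Schapira's result on cover levels \cite{S25}. We prove it by the Chen-Stein method, which was applied to the late points of random walk in \cite{PRS23}.

\begin{lemma}\label{lem-poisson}
Let $F\subseteq[0,N)^d$ satisfy $|F|\sim N^d$, and let $v=u+o(1)$. Then $|F\setminus\cI^v|$ converges in law to a Poisson variable with mean $e^{-z}$.
\end{lemma}
\begin{proof}
The indicators $X_x=1\{x\notin\cI^v\}$, $x\in F$, have mean $p_0=e^{-vb_0}\sim e^{-z}N^{-d}$. In the Poissonian construction of $\cI^v$ \cite{Z18}, they are decreasing functions of independent variables, namely the numbers of trajectories with a given trace on $F$. For such indicators, the total variation distance between their sum and the Poisson law of the same mean is at most $\sum_x(EX_x)^2+\sum_{x\neq y}\mathrm{Cov}(X_x,X_y)$, see Section 2.2 in \cite{BHJ92}.

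By Lemma~\ref{lem-pair}, each covariance is at most $p_0^{1+c}$, and it is $O(p_0^2v|x-y|^{4-d})$ when $|x-y|>\log^2N$. So the distance is $O(N^{-c}\log^{2d}N+N^{4-d}\log N)$.\qed
\end{proof}

\begin{lemma}\label{lem-thin}
Let $0\leq X_N'\leq X_N$ be integer-valued, with $(X'_N)$ tight. Suppose that $E[X_N-X_N'\,|\,X_N]\leq\delta_NX_N$ for constants $\delta_N\to0$. Then $X_N=X_N'$ with high probability.
\end{lemma}
\begin{proof}
We have $P[X_N'<X_N/2]\leq2\delta_N$, so $(X_N)$ is tight. Hence $P[X_N\neq X_N']\leq E[1\wedge\delta_NX_N]\to0$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm-cover}]
Call a piece \emph{large} if $\chi(w)>M^{-1/4}$, and \emph{small} otherwise. Let
$$
F=\big\{x\in B:\ \Lambda\nu(w\text{ is large},\ x\in\tr(w))\leq M^{-1/10}\big\}.
$$
A large piece has $1+k(w)+m(w)>M^{1/4}$. Also $|\tr(w)|\leq m(w)/\lambda$. By \eqref{Lambda} and Lemma~\ref{lem-piece}(2),
$$
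|B\setminus F|\leq M^{1/10}\frac\Lambda\lambda\int_{\text{large}}m(w)\,d\nu\preceq nR^9M^{-3/20}=o(N^d).
$$
So $|F|\sim N^d$.

Fix $\delta>0$, take $C_*$ from Proposition~\ref{prop-torus}, and set $\epsilon=C_*M^{-1/144}$. Note that $u\epsilon\to0$. By Proposition~\ref{prop-lattice} with $\beta=1\pm2\epsilon$, both sets $\cJ(\Lambda(1\pm\epsilon))$ lie with high probability between $\cI^{u(1-2\epsilon)}\cap B$ and $\cI^{u(1+2\epsilon)}\cap B$. By Lemma~\ref{lem-poisson}, both variables $|F\setminus\cJ(\Lambda(1\pm\epsilon))|$ converge to the Poisson law with mean $e^{-z}$.

Let $\cJ_\pm$ be the union of the traces of the small pieces of $\eta$ with labels at most $\Lambda(1\pm\epsilon)$. Let $\cJ_0$ be the union of the traces of the large pieces with labels at most $(1+C_*)\Lambda$. Then
$$
|F\setminus(\cJ_\pm\cup\cJ_0)|\leq|F\setminus\cJ(\Lambda(1\pm\epsilon))|\leq|F\setminus\cJ_\pm|.
$$
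The set $\cJ_0$ is independent of $\cJ_\pm$, and it contains a given point of $F$ with probability at most $(1+C_*)M^{-1/10}$. By Lemma~\ref{lem-thin}, the three quantities above are equal with high probability. On the other hand, by Proposition~\ref{prop-torus}, with probability at least $1-\delta$,
$$
|F\setminus(\cJ_+\cup\cJ_0)|\leq|F\setminus\cR^{n,N}|\leq|F\setminus\cJ_-|.
$$
Since $\delta$ is arbitrary and $F$ does not depend on it, $|F\setminus\cR^{n,N}|$ converges to the same Poisson law.

Finally, let $X_N=|\T_N\setminus\cR^{n,N}|$ and $X_N'=|F\setminus\cR^{n,N}|$. By translation invariance, $E[X_N-X_N'\,|\,X_N]=(1-|F|/N^d)X_N$. Lemma~\ref{lem-thin} completes the proof.\qed
\end{proof}

\section{Optimality of the moment assumption}
In this section we prove Theorem~\ref{thm-sharp}. The idea is that a vertex with about $\sqrt n$ children leaves a visible spot in the range, while the number of such vertices in a conditioned tree is far from Poisson.

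Let $n=\lfloor N^d/20\rfloor$, and let $B$ be the box of Theorem~\ref{thm-main} for the size $2n$. It is contained in the box for the size $3n$. Let $\cR'$ be the union of two independent copies of $\cR^{2n,N}$. Suppose that the conclusion of Theorem~\ref{thm-main} holds with $\epsilon=1/10$ for the sizes $2n$ and $3n$, for a family $(\cI^u)$ as in Theorem~\ref{thm-sharp}. Since $3(1+\epsilon)<4(1-\epsilon)$, there are then couplings with
\begin{equation}\label{absurd}
P[\cR^{3n,N}\cap B\subseteq\cR']\to1.
\end{equation}
We construct $\mu$ for which \eqref{absurd} is impossible.

\begin{lemma}\label{lem-hub}
Let $\mu_0$ have mean one, finite support, and $\mu_0(0),\mu_0(1)>0$. For all large $N$ there is a law $\mu_1$ with mean one, of the form
$$
\mu_1(k)=ab^k\big(\mu_0(k)+\zeta n^{-1}1_{k=D}\big),
$$
for which the probability in \eqref{absurd} is at most $1/2$ under every coupling. Here $\zeta$ does not depend on $N$, $D$ is of order $\sqrt n$, and $a,b\to1$ as $N\to\infty$.
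\end{lemma}
\begin{proof}
Constants may depend on $\mu_0$. Let $\sigma_0^2$ be its variance. We will choose a large constant $y$ and then a large constant $x$. Set
$$
D=\lfloor x\sigma_0\sqrt n\rfloor,\qquad\zeta=e^{x^2/5},\qquad l=\lceil(y\sqrt n)^{1/(d-2)}\rceil=o(N).
$$
Choose $a,b$ so that $\mu_1$ is a probability measure with mean one. The mean of the normalized measure increases with $b$. It exceeds one at $b=1$, and is less than one for fixed $b<1$ and large $N$. So $b<1$ and $a,b\to1$.

The factors $ab^k$ do not affect trees conditioned on size. Such a tree has probability proportional to its weight, which is the product of $\zeta/n$ for each \emph{hub} (a vertex with $D$ children) and $\mu_0(k)$ for each other vertex with $k$ children. By the cycle lemma, the trees with $k$ vertices and $i$ hubs have total weight
$$
\frac1k\binom ki\Big(\frac\zeta n\Big)^i\mu_0^{*(k-i)}(k-1-iD).
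$$
Take $k=\beta n$ with $\beta\in\{2,3\}$. By the local central limit theorem, the ratio of this weight to that for $i=0$ is at most $C(\beta\zeta)^i/i!$, and it converges to
$$
\frac{\beta^i}{i!}\exp\Big(\frac{ix^2}5-\frac{i^2x^2}{2\beta}\Big).
$$
For $\beta=2$, the sum of these limits over $i\geq1$ is at most $e^{2-x^2/20}$. For $\beta=3$, the limit for $i=1$ is $3e^{x^2/30}$. So, for large $x$ and $N$, the tree of size $2n$ has no hub and the tree of size $3n$ has a hub, each with probability at least $0.99$.

Consider the cubes $lz+[0,l)^d$, $z\in\Z^d$, contained in $B$. We say that a set \emph{fills} a cube if it contains at least half of its points. Without hubs, a tree is a conditioned GW-tree with offspring distribution $\mu_0$. By Theorem~\ref{thm-main} for $\mu_0$, we can place $\cR'\cap B$ inside the $\mu_0$-interlacement $\cI^{1/4}$ with probability at least $0.97$. The number of points of $\cI^{1/4}$ in a cube has mean at most $l^d/4$, and variance $O(l^{d+4})$ by Lemma~\ref{lem-pair}. So $\cI^{1/4}$ fills some cube with probability at most $C(N/l)^dl^{4-d}\leq Cy^{-2}$. Fix $y$ so that $\cR'$ fills some cube with probability at most $0.1$.

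Next, reveal one at a time $D$ independent $\mu_0$-branching random walks with a common base in a given cube. Let $X$ be the number of new points of the cube visited by the next walk. As long as the cube is not filled, the conditional mean of $X$ is at least $cl^2$ by \eqref{hit} and irreducibility, and its conditional second moment is at most $Cl^6$ by \eqref{two}. Hence, for $t=cl^{-4}$ with $c$ small, the conditional mean of $e^{-tX}$ is at most $\exp(-cl^{-2})$. So the cube remains unfilled with probability at most
$$
\exp(tl^d-cDl^{-2})\leq\exp(-l^{d-4}),
$$
provided that $x/y$ is large enough.

In a tree of size $3n$, the last hub in depth-first order has no hub among its strict descendants. Removing these descendants leaves a tree with at most $3n$ vertices and a distinguished leaf. The trees of any given size at most $3n$ have total weight at most $(1+\zeta/n)^{3n}\leq e^{3\zeta}$. So the event that the last hub lies in a cube which is not filled has weight at most $C(\zeta)n^2\exp(-l^{d-4})$, whereas the trees of size $3n$ have total weight at least $cn^{-3/2}$. The position of this hub is uniform, so it lies in one of the cubes with high probability. Thus $\cR^{3n,N}$ fills some cube with probability at least $0.9$, and the lemma follows.\qed
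\end{proof}

\begin{proof}[of Theorem~\ref{thm-sharp}]
In Lemma~\ref{lem-hub} we have $\mu_1(D)=O(D^{-2})$. Since $f(k)=o(k^2)$,
$$
|a-1|+|b-1|+\sum_k(1+k+f(k))|\mu_1(k)-\mu_0(k)|\to0,\qquad N\to\infty.
$$
Start with $\mu_0=\frac14\delta_0+\frac12\delta_1+\frac14\delta_2$, and obtain $\mu_j$ from $\mu_{j-1}$ by the lemma, with parameters $N_j,n_j,D_j$. Take $N_j$ so large that the displayed quantity is at most $2^{-j-1}$ and, for $j\geq2$, $D_j>3n_{j-1}$. Then $\mu_j$ converges to a law $\mu$ with mean one and $\sum_kf(k)\mu(k)<\infty$.

For $k\leq3n_j$ we have $\mu(k)=ab^k\mu_j(k)$, with some $a,b>0$ depending on $j$. So the conditioned trees of sizes $2n_j$ and $3n_j$ have the same laws for $\mu$ as for $\mu_j$. Hence \eqref{absurd} fails along $(N_j)$.\qed
\end{proof}

\end{document}
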